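# A short proof of uniqueness in the inverse Robin spectral problem for the $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bozorgnia and Eshkobilov proved that, for $p\ge2$ and under a connectivity hypothesis on the critical sets, the principal eigenvalue of the $p$-Laplacian and the flux on a Dirichlet patch determine the Robin coefficient. We deduce this from one local lemma, which we prove by integration by parts. No unique continuation theorem is quoted, and all dimensions are treated together. The proof covers every $1<p<\infty$, needs only a $C^2$ boundary, and weakens the connectivity hypothesis in dimensions $n\ge3$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected open set with $C^2$ boundary and outer normal $\nu$. Let $\Gamma_D$ and $\gamma$ be disjoint, nonempty, relatively open subsets of $\partial\Omega$, and let $\Gamma_{\rm m}\subset\Gamma_D$ be nonempty and relatively open. Put
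$$F(\xi)=|\xi|^{p-2}\xi,\qquad V=\{\varphi\in W^{1,p}(\Omega):\varphi=0\text{ on }\Gamma_D\}.$$
A *positive eigenfunction for $(h,\lambda)$* is a function $u\in V$, positive in $\Omega$, such that
$$\int_\Omega F(\nabla u)\cdot\nabla\varphi+\int_\gamma h\,u^{p-1}\varphi=\lambda\int_\Omega u^{p-1}\varphi\qquad\text{for all }\varphi\in V.\tag{1}$$
Its *flux* is the conormal trace $F(\nabla u)\cdot\nu$. For two such functions $u_1,u_2$, write $\Sigma_j=\{x\in\Omega:\nabla u_j(x)=0\}$.

### Previous results

For $p=2$, Santacesaria and Yachimura [SY] proved that the principal eigenvalue and the flux on the Dirichlet boundary determine $h$. The only nonlinear result of this kind that I know is the main uniqueness theorem of Bozorgnia and Eshkobilov [BE, Theorem 4.11].

It concerns $p\ge2$ and strictly positive $h_1,h_2\in C^1(\overline\gamma)$. It states that $h_1=h_2$ if the principal eigenvalues agree and the fluxes of the normalized principal eigenfunctions agree on $\Gamma_{\rm m}$, in each of these cases:

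- (a) $p=2$;
- (b) $p>2$, $n=2$, and $\Omega\setminus(\Sigma_1\cap\Sigma_2)$ is connected;
- (c) $p>2$, $n\ge3$, $\Omega\setminus(\Sigma_1\cup\Sigma_2)$ is connected, and $\partial\Omega$ is $C^{2,\alpha_0}$ near $\overline{\Gamma_{\rm m}}$.

The thin-coating and stability results of [BE] are separate from this theorem and are not discussed here.

### The result

**Theorem 1.** *Let $1<p<\infty$ and $\lambda>0$, and let $h_1,h_2$ be bounded continuous functions on $\gamma$. Let $u_j$ be a positive eigenfunction for $(h_j,\lambda)$, and suppose that the fluxes of $u_1$ and $u_2$ agree on $\Gamma_{\rm m}$. If $p\ne2$, assume that $\Omega\setminus(\Sigma_1\cap\Sigma_2)$ is connected. Then $u_1=u_2$ in $\Omega$ and $h_1=h_2$ on $\gamma$.*

This contains all three cases. The principal eigenvalue in [BE] is positive by Poincaré's inequality, so (a) and (b) are immediate. For (c), note that each $\Sigma_j$ is closed in $\Omega$ and has empty interior, because $-\Delta_pu_j=\lambda u_j^{p-1}>0$. Hence
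$$\Omega\setminus(\Sigma_1\cup\Sigma_2)\ \text{ is dense in }\Omega.\tag{2}$$
If this set is connected, then so is every larger subset of $\Omega$, in particular $\Omega\setminus(\Sigma_1\cap\Sigma_2)$.

### What is new

As in [SY] and [BE], we show that $u_1=u_2$ near $\Gamma_{\rm m}$, propagate this equality, and read off $h$. The simplification lies in how these steps are done.

| The proof in [BE] uses | The proof here uses |
|---|---|
| An averaged Jacobian, with increment, ellipticity and Lipschitz estimates (Lemmas 2.1, 2.2, 4.9) | Subtraction of the two equations near a point where the gradients agree |
| Boundary Schauder theory and extension of the coefficients across $\partial\Omega$ (Lemma 2.10(ii), Theorem 2.11) | The interior Schauder estimate |
| Unique continuation for Lipschitz coefficients, quoted from [KT] | Lemma 2, proved in full |
| A second, quasiconformal, unique continuation theorem for $n=2$, quoted from [A, Sch] | The same Lemma 2 |
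| $C^{1,\beta}$ regularity for the nonlinear Robin condition | The weak formulation (1) and Dirichlet regularity |

Three improvements of the statement follow. The range $1<p<2$ is included, the $C^{2,\alpha_0}$ hypothesis is removed, and $\Sigma_1\cap\Sigma_2$ replaces $\Sigma_1\cup\Sigma_2$ for $n\ge3$. In particular, in every dimension it suffices that $\Omega\setminus\Sigma_1$ be connected, with no condition on $\Sigma_2$. We do not remove the connectivity hypothesis altogether.

The techniques have classical sources. Lemma 2 uses Carleman's method [C], with a convexified weight (see [H]), a Rellich-type multiplier and Hardy's inequality. The idea of adapting the weight to non-Lipschitz coefficients is due to Tarama [Ta]. Granlund and Marola [GM] use the nondivergence form to compare a $p$-harmonic function with an affine one. Propagation by touching balls is standard, and is used for a different $p$-Laplace inverse problem in [W].

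### Standard facts

We quote three facts, all of which are also used in [BE]. In the first two, $u\in W^{1,p}(\Omega)$ is a positive weak solution of $-\Delta_pu=\lambda u^{p-1}$ in $\Omega$, with $\lambda>0$. We write $A:D^2u=\sum a_{ij}\partial_{ij}u$.

**(R1) Gradient regularity and Hopf's lemma.** Near each point of $\Omega$, $u$ is $C^{1,\beta}$ for some $\beta\in(0,1)$. If the trace of $u$ vanishes on a relatively open set $S\subset\partial\Omega$, the same holds up to the boundary near each point of $S$, and $\partial_\nu u<0$ on $S$. (See [LU, Ch. 4] for local boundedness, [To, L] for $C^{1,\beta}$ regularity, and [V] for Hopf's lemma.) By the divergence theorem, the flux on $S$ is then the continuous function $|\partial_\nu u|^{p-2}\partial_\nu u$.

**(R2) Smoothness at nondegenerate points** [LU, GT]. On $\{x\in\Omega:\nabla u\neq0\}$, and on all of $\Omega$ if $p=2$, $u$ is smooth and $DF(\nabla u):D^2u=-\lambda u^{p-1}$.

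**(R3) Interior Schauder estimate** [GT, Theorem 6.2]. If $g\in C^{2,\beta}$ solves the uniformly elliptic equation $A:D^2g=f$ in $B_\rho(x)$, with $\rho\le1$, then
$$|D^2g(x)|\le C\big(\rho^{-2}\sup|g|+\|f\|_{C^{0,\beta}}\big).$$
Here $C$ depends only on $n$, $\beta$, the ellipticity constant and $\|A\|_{C^{0,\beta}}$.

## 2. The local lemma

In this section and the next, $U$ is an open set which, near a point $x_0\in\partial U$, is the region on one side of a $C^2$ hypersurface. We write $d=\operatorname{dist}(\cdot,\partial U)$. The hypotheses on $U$ and $\partial U$ need only hold near $x_0$.

**Lemma 2.** *Let $A\in C(\overline U)\cap C^1(U)$ be a symmetric positive definite matrix field. Let $w\in C^1(\overline U)\cap C^2(U)$ satisfy $w=0$ and $\nabla w=0$ on $\partial U$. Suppose that, for some $\beta\in(0,1)$ and $K>0$,*
$$|\nabla A|\le Kd^{\beta-1},\qquad |A:D^2w|\le Kd^{\beta-1}\big(|w|+|\nabla w|\big)\qquad\text{in }U.\tag{3}$$
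*Then $w=0$ in $U$ near $x_0$.*

**Proof.** The hypotheses are preserved by $C^2$ changes of variables, with a new $K$. After flattening the boundary and making a linear change, we may assume that
$$x=(x',t),\qquad U=\{t>0\},\qquad x_0=0,\qquad A(0)=I.$$
Put $L=\operatorname{div}(A\nabla\,\cdot\,)$ and
$$\alpha=\frac\beta2,\qquad m=t^{\alpha-1},\qquad \psi=t+|x'|^2-\frac{t^{1+\alpha}}{\alpha(1+\alpha)}.$$
After enlarging $K$, (3) gives
$$|\nabla A|\le Kt^\alpha m,\qquad |Lw|\le Kt^\alpha m\big(|w|+|\nabla w|\big).\tag{4}$$
The weight $\psi$ is chosen so that $\psi_{tt}=-m$ dominates $\nabla A$ and every bounded quantity near the origin.

All integrals below are over a small half-ball $B_r^+=B_r(0)\cap\{t>0\}$, and $\tau\ge1$ is a parameter. Constants $C$ are independent of $r$ and $\tau$. The notation $o(\cdot)$ refers to $r\to0$ and is uniform in $x\in B_r^+$ and in $\tau$.

Let $e=e_n$, $X=A\nabla\psi$ and $q=X\cdot\nabla\psi$. We have $A=I+o(1)$, $\nabla A=o(m)$, $\nabla\psi=e+o(1)$ and $D^2\psi=-m\,e\otimes e+o(m)$. Therefore
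$$X=e+o(1),\quad q=1+o(1),\quad DX=-m\,e\otimes e+o(m),\quad\nabla q=-2me+o(m).\tag{5}$$

Choose $\chi\in C_c^\infty(B_r)$ equal to $1$ on $B_{r/2}$, and set
$$z=\chi w,\qquad v=e^{-\tau\psi}z,\qquad N=X\cdot\nabla v-mv,\qquad E=\int m\big(|\nabla v|^2+\tau^2v^2\big).$$
Expanding $L(e^{\tau\psi}v)$ gives
$$Lv+\tau^2qv=e^{-\tau\psi}Lz-2\tau N-\tau(2m+\operatorname{div}X)\,v.\tag{6}$$
We shall multiply (6) by $N$ and integrate.

For fixed $r$ and $\tau$, we have $v=O(t)$ and $Lv=O(m)$, and $\nabla v\to0$ uniformly as $t\to0$. Thus every integrand below is $O(m)$, which is integrable. Integrations by parts are performed on $\{t>\delta\}$. Their boundary terms are $O(|\nabla v|^2+t^{\alpha-2}v^2)$ at $t=\delta$, and so vanish as $\delta\to0$.

*Step 1: Hardy's inequality.* Integrating $\partial_t(t^{\alpha-2}v^2)$ gives $(2-\alpha)\int mv^2/t^2=2\int mvv_t/t$. By Cauchy–Schwarz,
$$\Big(\int m\frac{v^2}{t^2}\Big)^{1/2}\le\frac2{2-\alpha}\Big(\int mv_t^2\Big)^{1/2}.$$
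Consequently
$$\int m\frac{v^2}{t^2}\le4E,\qquad(1-\alpha)\int m\frac{vv_t}{t}\le\int mv_t^2.\tag{7}$$

*Step 2: the left side of (6).* We integrate by parts, writing $v_i=\partial_iv$ and summing over repeated indices. Using (5) and $\nabla m=-(1-\alpha)(m/t)e$, we obtain
$$\begin{aligned}
\int Lv\;X\cdot\nabla v&=\int\Big(\tfrac12\operatorname{div}(a_{ij}X)\,v_iv_j-a_{ij}(\partial_iX_k)\,v_jv_k\Big)\\
&=\int m\big(v_t^2-\tfrac12|\nabla v|^2\big)+o(E),\\[2mm]
\int\tau^2qv\;X\cdot\nabla v&=-\frac{\tau^2}2\int\operatorname{div}(qX)\,v^2=\frac32\int m\,\tau^2v^2+o(E),\\[2mm]
-\int(Lv+\tau^2qv)\,mv&=\int\big(mA\nabla v\cdot\nabla v+vA\nabla v\cdot\nabla m-\tau^2mqv^2\big)\\
&=\int m\Big(|\nabla v|^2-(1-\alpha)\frac{vv_t}t-\tau^2v^2\Big)+o(E).
\end{aligned}$$
In the last line, the error $o(1)\int m|\nabla v||v|/t$ is $o(E)$ by the first inequality in (7). Adding the three identities and using the second inequality in (7), we get
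$$\int(Lv+\tau^2qv)\,N\ge\tfrac12E+o(E).\tag{8}$$

*Step 3: the right side of (6).* Completing the square gives
$$-2\tau N^2-\tau(2m+\operatorname{div}X)\,vN\le C\tau m^2v^2=Ct^\alpha\, m\cdot\tau|v|\cdot\frac{|v|}t.$$
The integral of the last expression is $o(E)$ by (7). Also $|N|\le C(|\nabla v|+|v|/t)$, so $\int mN^2\le CE$. For small $r$, (6) and (8) therefore give
$$\tfrac14E\le\int e^{-\tau\psi}(Lz)\,N\le CE^{1/2}\Big(\int m^{-1}e^{-2\tau\psi}|Lz|^2\Big)^{1/2}.$$
Since $e^{-\tau\psi}\nabla z=\nabla v+\tau v\nabla\psi$ and $\tau\geq 1$, it follows that
$$\int m\,e^{-2\tau\psi}\big(z^2+|\nabla z|^2\big)\le CE\le C\int m^{-1}e^{-2\tau\psi}|Lz|^2.\tag{9}$$

*Step 4: let $\tau\to\infty$.* On $B_{r/2}^+$ we have $z=w$, so (4) gives
$$m^{-1}|Lz|^2\le2K^2r^{2\alpha}\,m\big(z^2+|\nabla z|^2\big).$$
Fix $r$ so small that this part of the right side of (9) is absorbed by the left side, and that $\psi\ge t/2+|x'|^2$ on $B_r^+$. On $B_r^+\setminus B_{r/2}^+$ we then have $\psi\ge\kappa$ for some $\kappa>0$, and $Lz=O(m)$. Hence
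$$\sup_{\tau\ge1}\int m\,e^{2\tau(\kappa-\psi)}z^2<\infty.$$
This forces $z=0$ wherever $\psi<\kappa$. Since $\psi(0)=0$, we conclude that $w=0$ near the origin. $\square$

## 3. Application to the $p$-Laplacian

**Lemma 3.** *Let $u_1,u_2\in W^{1,p}(\Omega)$ be positive weak solutions of $-\Delta_pu=\lambda u^{p-1}$, with $\lambda>0$, and let $U\subset\Omega$. Suppose that, near $x_0$, both belong to $C^{1,\beta}(\overline U)$, and that $u_1=u_2$ and $\nabla u_1=\nabla u_2$ on $\partial U$. If $p=2$ or $\nabla u_1(x_0)\ne0$, then $u_1=u_2$ in $U$ near $x_0$.*

**Proof.** By (R2), $w=u_1-u_2$ is smooth in $U$ near $x_0$, so it suffices to verify (3). If $p=2$, then $\Delta w=-\lambda w$ and we take $A=I$.

Let $p\ne2$, and decrease $\beta$ so that $\beta<\min\{1,p-1\}$. Near $x_0$, both gradients lie in a small closed ball about $\nabla u_1(x_0)$ that does not contain $0$. On this ball $DF$ is smooth, symmetric and positive definite, with eigenvalues $|\xi|^{p-2}$ and $(p-1)|\xi|^{p-2}$. Thus the equations
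$$A_j:D^2u_j=-\lambda u_j^{p-1},\qquad A_j=DF(\nabla u_j),$$
are uniformly elliptic, and their coefficients and right sides are $C^{0,\beta}$ up to $\partial U$.

Apply (R3) on $B_{d(x)/2}(x)$ to $u_j$ minus its first-order Taylor polynomial at $x$. This difference is $O(d(x)^{1+\beta})$, so
$$|D^2u_j|\le Cd^{\beta-1},\qquad\text{and hence}\qquad|\nabla A_1|\le Cd^{\beta-1}.$$
Subtracting the two equations gives
$$A_1:D^2w=(A_2-A_1):D^2u_2-\lambda\big(u_1^{p-1}-u_2^{p-1}\big).$$
The first term on the right is $O(d^{\beta-1}|\nabla w|)$. For $p>2$ the second is $O(|w|)$, and (3) follows with $A=A_1$.

For $p<2$ we use the bound $u_j\ge cd$ near $x_0$, with $c>0$. It is clear if $u_j(x_0)>0$. Otherwise $x_0$ is a minimum point of $u_j$ on $\overline U$, so the nonzero vector $\nabla u_j(x_0)$ points along the inner normal, and the bound follows by integrating along normals. The second term is therefore $O(d^{p-2}|w|)=O(d^{\beta-1}|w|)$, and (3) holds again. $\square$

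## 4. Proof of Theorem 1

Let $D=\Omega$ if $p=2$, and $D=\Omega\setminus(\Sigma_1\cap\Sigma_2)$ otherwise. The set $D$ is open and connected, and it is dense in $\Omega$ by (2). Let $Z$ be the interior of $\{x\in\Omega:u_1(x)=u_2(x)\}$.

*The set $Z$ meets $D$.* On $\Gamma_{\rm m}$ we have $u_j=0$ and $\nabla u_j=(\partial_\nu u_j)\nu\ne0$, by (R1). The fluxes agree and $s\mapsto|s|^{p-2}s$ is injective, so the gradients agree on $\Gamma_{\rm m}$. Lemma 3 with $U=\Omega$ shows that $u_1=u_2$ near a point of $\Gamma_{\rm m}$. The gradients do not vanish near that point, so $Z\cap D\ne\emptyset$.

*The set $Z$ contains $D$.* Otherwise, by connectedness, there is a point $y\in D\cap\partial Z$. Choose $a\in Z$ with $|a-y|<\frac12\operatorname{dist}(y,\partial D)$, and let $B$ be the largest open ball centred at $a$ and contained in $Z$. Its radius is at most $|a-y|$, so $\overline B\subset D$. By maximality there is a point $x_0\in\partial B\setminus Z$.

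By continuity, $u_1=u_2$ and $\nabla u_1=\nabla u_2$ on $\overline B$. If $p\ne2$, the common gradient at $x_0$ is nonzero because $x_0\in D$. Lemma 3 with $U=\Omega\setminus\overline B$ now gives $x_0\in Z$, a contradiction.

Since $D$ is dense, $u_1=u_2=:u$ in $\Omega$.

*The coefficients agree.* Subtracting the two identities (1) gives
$$\int_\gamma(h_1-h_2)\,u^{p-1}\varphi=0$$
for every smooth $\varphi$ whose support meets $\partial\Omega$ only in $\gamma$. Hence the trace of $u$ vanishes on the relatively open set $S=\{x\in\gamma:h_1(x)\ne h_2(x)\}$. By (1), the flux of $u$ on $S$ equals $-h_1u^{p-1}=0$. By (R1), it is strictly negative. So $S$ is empty, that is, $h_1=h_2$ on $\gamma$. $\blacksquare$
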